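\documentclass{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Req}{\mathcal{R}}
\newcommand{\bk}{{\bm{k}}}

\title{Products of partitions cannot code a random coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can finitely many $2$-colorings of the integers encode a given $3$-coloring? Lu Liu proved that some $\Delta^0_2$ $3$-coloring cannot be encoded in this way. We give a short proof, which shows that every Martin-L\"of random $3$-coloring is an example.

The new step combines the effective zero-one law with a parity argument. It shows that Liu's cross constraint lemma holds inside every Scott ideal. The proof therefore needs neither $\Gamma$-hyperimmunity nor a forcing construction for the cross constraint. We finish by deriving cross constraint basis theorems from the ordinary ones, and by recovering the known separation for colorings of pairs.
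\end{abstract}

\maketitle

\section{Introduction}

One way to compare two combinatorial problems is to ask whether an instance of the first can be hidden in an instance of the second. Following Monin and Patey \cite{MP}, write $\mathsf P_0\leq_{soc}\mathsf P_1$ if each $\mathsf P_0$ instance $I_0$ has a $\mathsf P_1$ instance $I_1$, of any complexity, all of whose solutions compute a solution to $I_0$. Two problems concern us.
\begin{itemize}
\item An instance of $\RT^1_k$ is a coloring $C\in k^\omega$. A solution is an infinite set on which $C$ is constant.
\item An instance of $(\RT^1_2)^{<\omega}$ is a finite list $(C_0,\dots,C_{r-1})$ of $2$-colorings. A solution is a list $\vec G=(G_0,\dots,G_{r-1})$ in which each $G_s$ solves $C_s$.
\end{itemize}

\medskip
\noindent\textbf{Coding three colors by products of two.}
Our purpose is to give a simple proof of the main theorem of \cite{Liu}, in its stronger form \cite[Theorem 4.1]{Liu}.

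\begin{theorem}[Liu]\label{th:liu}
There is a $\Delta^0_2$ coloring $C\in3^\omega$ such that every $(\RT^1_2)^{<\omega}$ instance has a solution computing no solution to $C$. In particular, $\RT^1_3\nleq_{soc}(\RT^1_2)^{<\omega}$.
\end{theorem}

Call two colorings \emph{almost disjoint} if they agree at only finitely many points. A \emph{cross pair} in a class $Q\subseteq3^\omega\times(2^\omega)^r$ consists of members $(X^0,Y^0)$ and $(X^1,Y^1)$ such that $X^0,X^1$ are almost disjoint, while for no $s<r$ are $Y^0_s,Y^1_s$ almost disjoint. Liu's cross constraint lemma says that a $\Pi^0_1$ class projecting onto $3^\omega$ has a cross pair. He builds the solution by Mathias forcing and uses cross pairs to shrink the reservoirs.

\medskip
\noindent\textbf{The weakness of cross pairs.}
The difficulty is that $C$ must remain complicated relative to all the cross pairs used. In Liu's first construction each pair costs a jump, and the resulting $C$ is computable from $\emptyset^{(\omega)}$. To reach $\Delta^0_2$, he defines $\Gamma$-hyperimmunity through a hierarchy of approximations by finite trees. He shows that it can be preserved when choosing a member of a $\Pi^0_1$ class. A further forcing, with its own combinatorial lemmas, shows that it can be preserved when choosing a cross pair.

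We replace all of this, including the first construction of cross pairs, by Lemma~\ref{lem:cross}: cross pairs can be found in \emph{every} Scott ideal. The proof looks at just three colorings, $X$, $X+1$ and $X+2$, with $X$ random. By the zero-one law, any finite pattern of witnesses above these colorings can be rotated one step. If there were no cross pair, rotation would exchange the two colors in some component. Four rotations restore that component and still amount to one step modulo $3$. So we can hold the component fixed and repeat, until no component is left.

\medskip
\noindent\textbf{Related literature.}
Separations between single colorings with different numbers of colors appear in \cite{Patey,DPSW}. Theorem~\ref{th:liu} answered a question about products raised by Cholak, Dzhafarov, Hirschfeldt and Patey \cite{CDHP}.

The closest later work is by Cervelle, Gaudelier and Levy Patey \cite{CGP}. They reorganize Liu's proof around \emph{cross-constraint ideals}, the Turing ideals in which his lemma holds. They prove several basis theorems for cross pairs, including a low basis theorem, and use $\Gamma$-hyperimmunity to show that $\RT^n_3$ is not computably reducible to finite products of $\RT^n_2$ for $n\geq2$. In that treatment the cross constraint is a separate closure property with its own basis theorems. Corollary~\ref{cor:basis} shows that it follows from closure under weak K\"onig's lemma.

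The Mathias forcing below is Liu's, which belongs to the line of \cite{DJ}. As in \cite{CGP}, we run it over an ideal. Maximizing a set of locked components is also an idea from Liu's proof of his lemma. The facts about randomness in Lemma~\ref{lem:random} are known: part (b) comes from the randomness preservation basis theorem \cite{DHMN,RS}, and part (c) is Ku\v cera's effective zero-one law, with the proof from \cite[Section 2.1]{BDHMS}. Our contribution is the use of random colorings and the rotation argument.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{th:liu}. The only fact about randomness assumed there is the existence of a universal oracle test. Section~\ref{sec:basis} gives two consequences.

\medskip
\noindent\textbf{Notations.}
We write $=^*$ and $\subseteq^*$ for equality and inclusion up to finitely many exceptions. For $X\in3^\omega$, the coloring $X+i$ is $n\mapsto X(n)+i\bmod3$. For $A\in2^\omega$, the coloring $\overline A$ is $n\mapsto1-A(n)$. Thus $A,B\in2^\omega$ are almost disjoint exactly when $A=^*\overline B$. The $e$-th set c.e.\ in $Z$ is $W_e^Z$.

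Classes are subsets of finite products of $2^\omega$ and $3^\omega$. A \emph{Scott ideal} is a nonempty family $\M$ of oracles, closed under join and Turing reducibility, that meets every nonempty $\Pi^{0,Z}_1$ class with $Z\in\M$. A $\Sigma^{0,Z}_2$ class is the union of a uniform sequence of $\Pi^{0,Z}_1$ classes. Hence a nonempty $\Sigma^{0,Z}_2$ class meets every Scott ideal containing $Z$. Both kinds of classes are closed under finite intersections and, by compactness, under projections.

Let $\mu$ be the uniform measure on $3^\omega$, and $[\rho]$ the set of colorings extending the string $\rho$. A \emph{$Z$-test} is a uniformly $\Sigma^{0,Z}_1$ sequence $(O_n)$ with $\mu(O_n)\leq2^{-n}$. A coloring is \emph{$Z$-random} if it lies outside $\bigcap_nO_n$ for every $Z$-test. Fix a universal oracle test $(N^Z_n)$, see \cite{DH}. This is a $Z$-test, given uniformly in $Z$, whose intersection consists of all colorings that are not $Z$-random.

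\section{Weakness of products against a random coloring}\label{sec:main}

We prove the following statement. Taking $D=\emptyset$ and a $\Delta^0_2$ random $C$, which exists by Lemma~\ref{lem:random}(a), gives Theorem~\ref{th:liu}.

\begin{theorem}\label{th:main}
Let $C\in3^\omega$ be $D$-random. Every $(\RT^1_2)^{<\omega}$ instance has a solution $\vec G$ such that $D\oplus\vec G$ computes no solution to $C$.
\end{theorem}

The reservoirs of the forcing will lie in a Scott ideal over which $C$ is random. At each step, either a finite extension makes a functional output a number of the wrong color, or $C$ belongs to the projection of a certain $\Sigma^0_2$ class. In the second case a cross pair in that class forces the output to be finite. We begin with the standard facts about randomness, and include their proofs.

\begin{lemma}\label{lem:random}\leavevmode
\begin{enumerate}
\item[(a)] There is a $\Delta^0_2$ random coloring. Every Scott ideal containing $Z$ contains a $Z$-random coloring.
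\item[(b)] If $C$ is $D$-random, there is a Scott ideal $\M\ni D$ such that $C$ is $Z$-random for all $Z\in\M$.
\item[(c)] Let $S\subseteq3^\omega$ be a $\Sigma^{0,Z}_2$ class closed under finite changes. If $S$ contains one $Z$-random coloring, it contains all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of $N^Z_1$ is a nonempty $\Pi^{0,Z}_1$ class of $Z$-random colorings. Its leftmost member is computable from $Z'$.

(b) Let $C$ be $Z$-random and let $P$ be a nonempty $\Pi^{0,Z}_1$ class. By compactness, the sets $\bigcap_{A\in P}N_n^{Z\oplus A}$ form a $Z$-test. One of them omits $C$, so $C$ is $(Z\oplus A)$-random for some $A\in P$. Iterating, we get $D=Z_0\leq_TZ_1\leq_T\cdots$ such that $C$ is random relative to each $Z_i$, and each nonempty $\Pi^{0,Z_i}_1$ class has a member computable from some $Z_j$. Let $\M$ consist of the oracles computable from some $Z_i$.

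(c) The given random coloring lies in a $\Pi^{0,Z}_1$ class $K\subseteq S$. We have $\mu(K)>0$, since otherwise the clopen approximations to $K$ would yield a $Z$-test covering it. Put $q=1-\mu(K)$. Let $K_n$ be the class of colorings that agree on $[n,\infty)$ with a member of $K$. These classes are uniformly $\Pi^{0,Z}_1$, and $K\subseteq K_n\subseteq S$. Membership in $K_n$ does not depend on the first $n$ values, so
\[
\mu([\rho]\setminus K_{|\rho|})\leq q\,\mu([\rho])\quad\text{for every string }\rho.
\]
Let $O_0=3^\omega$. Given $O_m$, write it $Z$-effectively as a disjoint union of cylinders $[\rho]$, and let $O_{m+1}$ be the union of the corresponding sets $[\rho]\setminus K_{|\rho|}$. Each $O_m$ contains $3^\omega\setminus S$ and has measure at most $q^m$. For a large constant $c$, the sequence $(O_{cm})_m$ is therefore a $Z$-test covering $3^\omega\setminus S$.
\end{proof}

Now we come to the main step. Let $\M$ be a Scott ideal and $Z\in\M$. Let $Q\subseteq3^\omega\times(2^\omega)^r$ be a $\Sigma^{0,Z}_2$ class that is closed under finite changes of its $3^\omega$ coordinate, and whose projection to $3^\omega$ contains a $Z$-random coloring.

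\begin{lemma}\label{lem:cross}
The class $Q$ has a cross pair in $\M$.
\end{lemma}

\begin{proof}
Fix a $Z$-random $X\in\M$. Adding $1$ is a computable measure preserving homeomorphism of $3^\omega$, so $X+1$ is $Z$-random too. Let
\[
V=\{(i,Y): i\in\mathbb Z/3\mathbb Z,\ Y\in\M,\ (X+i,Y)\in Q\}.
\]
By Lemma~\ref{lem:random}(c), $X$ is in the projection of $Q$. The fiber above $X$ is a nonempty $\Sigma^{0,Z\oplus X}_2$ class, so it meets $\M$. Hence $V\neq\emptyset$.

For $v=(i,Y)\in V$, call $i$ the \emph{label} of $v$ and write $v_s$ for $Y_s$. A \emph{rotation} of a set $A\subseteq V$ is a map $T:A\to V$ that adds $1$ to every label and satisfies
\begin{equation}\label{eq:rot}
u_s=^*v_s\ \Rightarrow\ (Tu)_s=^*(Tv)_s,
\qquad
u_s=^*\overline{v_s}\ \Rightarrow\ (Tu)_s=^*\overline{(Tv)_s}
\end{equation}
for all $u,v\in A$ and $s<r$. A nonempty set $U\subseteq V$ is \emph{rotatable} if each finite subset of $U$ has a rotation into $U$.

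\begin{claim}\label{cl:rot}
$V$ is rotatable.
\end{claim}

\begin{proof}
Let $A=\{(i_a,Y^a):a<m\}\subseteq V$, listed without repetition. Let $S$ be the class of all $\hat X\in3^\omega$ for which there exist $\hat Y^0,\dots,\hat Y^{m-1}\in(2^\omega)^r$ such that, for all $a,b<m$ and $s<r$,
\begin{itemize}
\item $(\hat X+i_a,\hat Y^a)\in Q$;
\item $\hat Y^a_s=^*\hat Y^b_s$ if $Y^a_s=^*Y^b_s$, and $\hat Y^a_s=^*\overline{\hat Y^b_s}$ if $Y^a_s=^*\overline{Y^b_s}$.
\end{itemize}
This is a finite list of $\Sigma^{0,Z}_2$ conditions on $\hat X$ and the $\hat Y^a$. The $Y^a$ only determine which conditions are on the list and are not used as oracles. So $S$ is a $\Sigma^{0,Z}_2$ class. It is closed under finite changes and contains $X$. By Lemma~\ref{lem:random}(c), it contains $X+1$.

The tuples $(\hat Y^a)_{a<m}$ witnessing $X+1\in S$ form a nonempty $\Sigma^{0,Z\oplus X}_2$ class, so one of them lies in $\M$. Then $(i_a,Y^a)\mapsto(i_a+1,\hat Y^a)$ is a rotation of $A$.
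\end{proof}

Suppose that $Q$ has no cross pair in $\M$. Since $X$, $X+1$ and $X+2$ differ at every point, this implies:
\begin{equation}\label{eq:fail}
\text{if $u,v\in V$ have different labels, then $u_s=^*\overline{v_s}$ for some $s<r$.}
\end{equation}
Say that $U\subseteq V$ \emph{locks} the component $s$ if $u_s=^*v_s$ for all $u,v\in U$. By Claim~\ref{cl:rot}, we can choose a rotatable $U$ that locks as many components as possible. Fix $v\in U$.

There is a single $s<r$ such that
\begin{equation}\label{eq:flip}
\text{every finite $A\subseteq U$ containing $v$ has a rotation $T$ into $U$ with $(Tv)_s=^*\overline{v_s}$.}
\end{equation}
Otherwise, choose a counterexample $A_s$ for each $s<r$, and take a rotation $T$ of $\{v\}\cup\bigcup_{s<r}A_s$ into $U$. By \eqref{eq:fail}, $(Tv)_s=^*\overline{v_s}$ for some $s$. The restriction of $T$ to $A_s$ contradicts the choice of $A_s$.

Fix $s$ as in \eqref{eq:flip}. Taking $A=\{v\}$ shows that $U$ does not lock $s$. Put
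\[
U^+=\{u\in U:u_s=^*v_s\},\qquad U^-=\{u\in U:u_s=^*\overline{v_s}\}.
\]
By \eqref{eq:rot}, a rotation as in \eqref{eq:flip} sends $A\cap U^+$ into $U^-$ and $A\cap U^-$ into $U^+$. So every finite subset of either set has a rotation into the other.

Given a finite subset of $U^+$, rotate it into $U^-$, rotate the image into $U^+$, and then do both steps once more. The composite of these four maps has values in $U^+$, satisfies \eqref{eq:rot}, and adds $4\equiv1\pmod3$ to every label. It is thus a rotation into $U^+$. Since $v\in U^+$, the set $U^+$ is rotatable. But it locks $s$ as well as every component locked by $U$, contradicting the choice of $U$.
\end{proof}

What remains is the Mathias construction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\M$ from Lemma~\ref{lem:random}(b), and let $(C_0,\dots,C_{r-1})$ be the instance. If some $C_s$ has a solution in $\M$, use it as $G_s$, join it to $D$, and remove $C_s$ from the list. This keeps $D$ in $\M$. We may therefore assume that each $C_s$ takes both colors on every infinite set in $\M$. The list may now be empty; the argument also covers $r=0$.

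A \emph{condition} is a tuple $(\{\vec F_\bk\}_{\bk\in2^r},\vec R)$ such that, for all $\bk\in2^r$ and $s<r$,
\begin{itemize}
\item $F_{\bk,s}$ is a finite subset of $C_s^{-1}(\bk(s))$;
\item $R_s\in\M$ is infinite, and its elements exceed those of $F_{\bk,s}$.
\end{itemize}
Let $[\vec F,\vec R]$ denote the set of all $\vec G$ with $F_s\subseteq G_s\subseteq F_s\cup R_s$ for all $s<r$. An \emph{extension} is a condition obtained by adding elements of $R_s$ to the sets $F_{\bk,s}$ and shrinking the sets $R_s$. For $e\in\omega$ and $j<3$, consider the requirement
\[
\Req_{e,j}:\quad W_e^{D\oplus\vec G}\text{ is finite or is not contained in }C^{-1}(j).
\]
A condition \emph{forces $\Req_{e,j}$ on side $\bk$} if all $\vec G\in[\vec F_\bk,\vec R]$ satisfy it.

\begin{claim}\label{cl:force}
Given pairs $(e_\bk,j_\bk)_{\bk\in2^r}$, every condition has an extension that, for some $\bk$, forces $\Req_{e_\bk,j_\bk}$ on side $\bk$.
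\end{claim}

\begin{proof}
Put $Z=D\oplus\vec R\in\M$, and write $R_s=\{x_{s,0}<x_{s,1}<\cdots\}$. For $Y\in(2^\omega)^r$ and $\bk\in2^r$, let
\[
R^{Y,\bk}_s=\{x_{s,n}:Y_s(n)=\bk(s)\},\qquad
E_\bk(Y)=\bigcup\bigl\{W_{e_\bk}^{D\oplus\vec G}:\vec G\in[\vec F_\bk,\vec R^{Y,\bk}]\bigr\}.
\]
Tuples of finite sets suffice in this union, so $m\in E_\bk(Y)$ is a $\Sigma^{0,Z}_1$ relation of $m$ and $Y$. Hence
\[
Q=\{(X,Y):E_\bk(Y)\subseteq^*X^{-1}(j_\bk)\text{ for all }\bk\in2^r\}
\]
is a $\Sigma^{0,Z}_2$ class, and it is closed under finite changes of $X$. Define $B\in(2^\omega)^r$ by $B_s(n)=C_s(x_{s,n})$.

\smallskip
\textbf{Case 1.} $(C,B)\notin Q$.

There are $\bk$, a tuple $\vec G\in[\vec F_\bk,\vec R^{B,\bk}]$ and $m\in W_{e_\bk}^{D\oplus\vec G}$ with $C(m)\neq j_\bk$. Note that $G_s\subseteq C_s^{-1}(\bk(s))$ for all $s$. Choose $t$ above the use of this enumeration and above all elements of the sets $F_{\bk,s}$. For this $\bk$ and each $s$, replace $F_{\bk,s}$ by $G_s\cap[0,t)$ and $R_s$ by $R_s\setminus[0,t)$. The extension preserves the enumeration of $m$, so it forces the requirement on side $\bk$.

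\smallskip
\textbf{Case 2.} $(C,B)\in Q$.

Since $C$ is $Z$-random, Lemma~\ref{lem:cross} gives a cross pair $(X^0,Y^0),(X^1,Y^1)$ of $Q$ in $\M$. For each $s$, choose a color $\bk(s)$ that $Y^0_s$ and $Y^1_s$ take simultaneously at infinitely many points. Then
\[
\hat R_s=R_s^{Y^0,\bk}\cap R_s^{Y^1,\bk}
\]
is an infinite set in $\M$. Extend the condition by replacing each $R_s$ with $\hat R_s$. Every $\vec G$ on side $\bk$ of this extension satisfies
\[
W_{e_\bk}^{D\oplus\vec G}\subseteq E_\bk(Y^0)\cap E_\bk(Y^1)\subseteq^*(X^0)^{-1}(j_\bk)\cap(X^1)^{-1}(j_\bk).
\]
The last set is finite, so the requirement is forced on side $\bk$.
\end{proof}

Start with all $F_{\bk,s}=\emptyset$ and all $R_s=\omega$. Apply Claim~\ref{cl:force} in turn to each of the countably many tuples $(e_\bk,j_\bk)_{\bk\in2^r}$. After each application, add a new element to every $F_{\bk,s}$ and trim the reservoirs. This is possible because $C_s$ takes both colors on $R_s$.

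Let $G_{\bk,s}$ be the union of the successive sets $F_{\bk,s}$. Each $\vec G_\bk$ solves the instance and lies on side $\bk$ of every condition in the sequence. If each $\vec G_\bk$ failed some requirement $\Req_{e_\bk,j_\bk}$, the step that treated this tuple of pairs would give a contradiction. So some $\vec G_\bk$ meets all requirements, and $D\oplus\vec G_\bk$ computes no solution to $C$.
\end{proof}

\section{Basis theorems and colorings of pairs}\label{sec:basis}

Lemma~\ref{lem:cross} turns basis theorems for $\Pi^0_1$ classes into basis theorems for cross pairs. Let $Q\subseteq3^\omega\times(2^\omega)^r$ be a $\Pi^{0,Z}_1$ class that projects onto $3^\omega$.

\begin{corollary}\label{cor:basis}
Every Scott ideal containing $Z$ contains a cross pair of $Q$. Hence every oracle of PA degree relative to $Z$ computes one.
\end{corollary}

\begin{proof}
The closure of $Q$ under finite changes of the $3^\omega$ coordinate is a $\Sigma^{0,Z}_2$ class. By Lemma~\ref{lem:cross}, it has a cross pair in the ideal. Undoing the finite changes gives a cross pair of $Q$. The second assertion follows from Scott's theorem \cite{Scott} that an oracle of PA degree relative to $Z$ computes all members of some Scott ideal containing $Z$.
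\end{proof}

Take $Z=\emptyset$ and apply an ordinary basis theorem to the $\Pi^0_1$ class of completions of Peano arithmetic. This yields cross pairs whose join is low, or does not compute a given noncomputable set, or has hyperimmune-free degree. The first two conclusions are due to \cite{CGP} and \cite{Liu} respectively. In the same way, Liu's preservation of $\Gamma$-hyperimmunity for cross pairs follows from his version for ordinary $\Pi^0_1$ classes.

Theorem~\ref{th:main} also gives the case $n=2$ of the main theorem of \cite{CGP}. Here a solution to a coloring of $[\omega]^2$ is an infinite set all of whose pairs have the same color, and $f$ is \emph{stable} if $\lim_yf(x,y)$ exists for every $x$. We use three classical results.
\begin{itemize}
\item Some $\emptyset'$-random $H$ satisfies $\emptyset''\leq_TH\oplus\emptyset'$. This is the Ku\v cera--G\'acs theorem relative to $\emptyset'$; see \cite{DH}.
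\item If $C$ is random and $H$ is $C$-random, then $C$ is $H$-random. This is van Lambalgen's theorem; see \cite{DH}.
\item If $\emptyset''\leq_TH'$, then $H$ computes a \emph{cohesive} set, that is, an infinite set that no c.e.\ set splits into two infinite parts \cite{Jockusch}.
\end{itemize}

\begin{corollary}[Cervelle, Gaudelier and Levy Patey]
There is a computable stable $f:[\omega]^2\to3$ such that any finitely many computable colorings $g_s:[\omega]^2\to2$ have solutions whose join computes no solution to $f$. Thus $\SRT^2_3$ is not computably reducible to $(\RT^2_2)^{<\omega}$.
\end{corollary}

\begin{proof}
Let $C$ be a $\Delta^0_2$ random coloring, and choose a computable $f$ with $\lim_yf(x,y)=C(x)$. Every solution to $f$ solves $C$. Take $H$ as in the first result above. It is $C$-random because $C\leq_T\emptyset'$, so $C$ is $H$-random.

Let $\{u_0<u_1<\cdots\}\leq_TH$ be cohesive. Then $C_s(n)=\lim_mg_s(u_n,u_m)$ exists for all $s$ and $n$. Theorem~\ref{th:main} gives solutions $G_s$ to the $C_s$ such that $H\oplus\vec G$ computes no solution to $C$. Using $H\oplus G_s$, we can thin $\{u_n:n\in G_s\}$ to a solution to $g_s$: at each step, search for a larger element joined to all those already chosen by the color that $C_s$ takes on $G_s$. The join of these solutions is computable from $H\oplus\vec G$.
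\end{proof}

The rotation argument relies on the fact that a $2$-coloring determines, up to finite changes, the $2$-colorings almost disjoint from it. This fails with more colors, so the proof does not settle the following.

\begin{question}
For $k\geq3$, does every random $(k+1)$-coloring witness $\RT^1_{k+1}\nleq_{soc}(\RT^1_k)^{<\omega}$?
\end{question}

\end{document}
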